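\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[A short proof of Mizuno's theorem]{A short proof of Mizuno's theorem on selfinjective quivers with potential}
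\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizuno proved that, over the Jacobian algebra of a selfinjective quiver with potential, the endomorphism algebra of a silting mutation is the Jacobian algebra of the mutated quiver with potential. We give a short elementary proof, in which the elements of the two algebras are written in the same form and compared directly.
\end{abstract}
\maketitle

\section{Introduction}
By Rickard's theorem \cite{R}, the algebras derived equivalent to a given algebra are the endomorphism algebras of its tilting complexes. To use this in practice one needs quivers and relations for these endomorphism algebras. Finding them takes work even for Okuyama-Rickard complexes, which are the silting mutations \cite{AI} of the algebra itself; see \cite{D}.

For the Jacobian algebra of a quiver with potential (QP), the mutation of Derksen, Weyman and Zelevinsky \cite{DWZ} suggests an answer. Mizuno showed that this answer is correct in the selfinjective case. Our purpose is to give a simpler proof of his theorem, which reads as follows (the terms are defined in Sections 2 and 3).

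\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{intro}
Suppose that the Jacobian algebra $\La=\PP(Q,W)$ is finite dimensional and selfinjective, with Nakayama permutation $\sigma$. Let $I\subset Q_0$ be such that no $2$-cycle passes through $I$ and no arrow has both ends in $I$. Let $T$ be the left or the right silting mutation of $\La$ at $I$.
\begin{itemize}
\item[(a)] The algebras $\End_{\Kb(\proj\La)}(T)$ and $\PP(\mu_I(Q,W))$ are isomorphic.
\item[(b)] When $\sigma I=I$, the complex $T$ is tilting, so that $\PP(\mu_I(Q,W))$ is derived equivalent to $\La$.
\end{itemize}
\end{theorem}

This is proved below as Theorem \ref{main} and Corollaries \ref{derived} and \ref{right}. The substance is (a), of which we know two earlier proofs. Mizuno follows the method of \cite{BIRS}: he determines a projective presentation of the radical of each indecomposable projective $\End(T)$-module, by constructing $2$-almost split sequences in $\add T$ at the vertices inside and outside $I$. Yang \cite{Y} constructs an equivalence between the cluster category \cite{A} of $(Q,W)$ and the homotopy category of two-term complexes of projective $\La$-modules (see also \cite{BY,FGPPP}). This moves the question to the cluster category, where the compatibility with QP mutation is known from \cite{BIRS,KY}. Yang's result also covers certain iterated mutations, which we do not consider.

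Our proof needs no almost split sequences, dg algebras or cluster categories. We write the whole left mutation as one complex $P\xrightarrow{\beta}U$ and extend it to a complex of projective modules $P\xrightarrow{\beta}U\xrightarrow{\gamma}V\xrightarrow{\alpha}P$. Apart from the idempotents at $I$, each element of either algebra in (a) is then represented by a single morphism $x\colon V\to U$. If $x$ represents zero in $\End(T)$, then a few lines of calculation give $x=\alpha\beta y+z\alpha\beta$, and such an $x$ represents zero in the mutated Jacobian algebra by two of its defining relations. All pairs of vertices are treated at once. The only results quoted in the proof of (a) are the facts from \cite{DWZ} that underlie the definition of QP mutation.

Several ingredients are taken from earlier work, and are reproved here. The homomorphism between the two algebras and the passage from left to right mutation are Mizuno's. Lemma \ref{exact} comes from \cite[Theorem 3.7]{HI}, and Proposition \ref{jacobian}(a) for one vertex is \cite[Lemma 6.3]{DWZ}. The closest argument in spirit is that of Dugas \cite[Sections 3 and 4]{D}, who finds relations for the mutation of a weakly symmetric algebra at one vertex by rewriting paths, case by case. The homotopy used in Proposition \ref{endo}(a) occurs in both \cite{D} and \cite{M}. Our contribution is the common form for the elements of the two algebras, together with the proof of injectivity that it gives.

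\subsection*{Notations}
We work over an algebraically closed field $K$, with finitely generated left modules. An arrow $a$ goes from $s(a)$ to $e(a)$, and $e_i$ is the trivial path at $i$. Both paths and morphisms are composed from left to right. For $P_i:=\La e_i$ we identify $\Hom_\La(P_i,P_j)$ with $e_i\La e_j$. Thus morphisms between direct sums of the $P_i$ are matrices, and composition is matrix multiplication. Such a morphism is \emph{radical} if its entries lie in $\rad\La$. For a set $I$ of vertices, we put $e_I:=\sum_{l\in I}e_l$ and $\ep:=1-e_I$.

\section{Preliminaries}

\subsection{Quivers with potential}
Our reference is \cite{DWZ}. Let $Q$ be a finite quiver without loops. Its complete path algebra $\widehat{KQ}$ carries the $\mm$-adic topology, where $\mm$ is the ideal generated by the arrows. A \emph{potential} $W$ is a possibly infinite linear combination of cycles of length at least two, considered up to rotation. For arrows $a,b$, put
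\begin{align*}
\partial_a(a_1\cdots a_m)&=\sum_{a_i=a}a_{i+1}\cdots a_{i+m-1},\\
\partial_{(a,b)}(a_1\cdots a_m)&=\sum_{a_i=a,\ a_{i+1}=b}a_{i+2}\cdots a_{i+m-1},
\end{align*}
with indices read modulo $m$, and extend these maps to potentials by linearity and continuity. Then
\begin{equation}\label{second}
\partial_aW=\sum_b b\,(\partial_{(a,b)}W),\qquad \partial_bW=\sum_a(\partial_{(a,b)}W)\,a.
\end{equation}
The \emph{Jacobian algebra} is $\PP(Q,W):=\widehat{KQ}/\JJ(W)$, where $\JJ(W)$ is the smallest closed ideal containing all $\partial_aW$. The QP $(Q,W)$ is \emph{selfinjective} if this algebra is finite dimensional and selfinjective.

\begin{defi}
Let $k$ be a vertex on no $2$-cycle, and rotate the cycles of $W$ so that none starts at $k$. The \emph{pre-mutation} $\widetilde\mu_k(Q,W)$ is formed as follows. For each path $ab$ of length two with middle vertex $k$, add an arrow $[ab]\colon s(a)\to e(b)$. Then replace each arrow $d$ incident with $k$ by an opposite arrow $d^*$. The new potential is $[W]+\sum[ab]b^*a^*$, where $[W]$ results from substituting $[ab]$ for each such $ab$ in $W$.
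\end{defi}

A QP is \emph{reduced} if its potential involves no $2$-cycle, and \emph{trivial} if its potential involves only $2$-cycles and $\JJ(W)=\mm$. Each arrow of a trivial QP lies on a $2$-cycle. A \emph{right-equivalence} is an isomorphism of complete path algebras which fixes the vertices and matches the potentials. We recall three facts.
\begin{itemize}
\item Every QP is right-equivalent to the direct sum of a reduced QP and a trivial QP, each unique up to right-equivalence \cite[Theorem 4.6]{DWZ}.
\item Right-equivalences and trivial summands do not change the Jacobian algebra up to isomorphism \cite[Propositions 3.7 and 4.5]{DWZ}.
\item Pre-mutation preserves right-equivalence \cite[Theorem 5.2]{DWZ}.
\end{itemize}
The \emph{mutation} $\mu_k(Q,W)$ is the reduced summand of $\widetilde\mu_k(Q,W)$.

\subsection{Silting mutation}
Let $\La=\PP(Q,W)$ be finite dimensional, let $\TT:=\Kb(\proj\La)$, and let $I\subset Q_0$. Choose a minimal left $(\add\La\ep)$-approximation $f\colon\La e_I\to M$. This means that $M\in\add\La\ep$, that every morphism from $\La e_I$ to $\La\ep$ factors through $f$, and that every endomorphism $q$ of $M$ with $fq=f$ is invertible. The \emph{left silting mutation} \cite{AI} of $\La$ at $I$ is
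\[\mu_I(\La):=(\La e_I\xrightarrow{f}M)\oplus\La\ep,\]
with $M$ and $\La\ep$ in degree $0$. The \emph{right silting mutation} $\mu_I'(\La)$ is the dual construction. An object $T\in\TT$ is \emph{tilting} if it generates $\TT$ as a thick subcategory and $\Hom_\TT(T,T[n])=0$ for all $n\ne0$.

If $\La$ is selfinjective, its \emph{Nakayama permutation} $\sigma$ is given by $\Hom_K(e_j\La,K)\cong\La e_{\sigma j}$. Thus the socle of $e_j\La$ is the simple right module at $\sigma j$. The next fact is well known; see \cite[Proposition 2.7]{M} and the references there.

\begin{prop}\label{tilting}
If $\La$ is selfinjective and $\sigma I=I$, then $T=\mu_I(\La)$ is tilting.
\end{prop}

\begin{proof}
The thick subcategory generated by $T$ contains $\La\ep$ and $M$, hence also $\La e_I$, so it is $\TT$. The approximation property gives $\Hom_\TT(T,T[1])=0$. A morphism $T\to T[-1]$ consists of maps $t\colon P_j\to\La e_I$ with $j\notin I$ and $tf=0$. If such a $t\in e_j\La e_I$ were nonzero, then $t\La$ would contain the socle of $e_j\La$, so $tr\ne0$ for some $r\in e_I\La e_{\sigma j}$. But $\sigma j\notin I$, so $r$ factors through $f$ and $tr=0$. Hence $\Hom_\TT(T,T[-1])=0$. The other shifts vanish for degree reasons.
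\end{proof}

\section{Main results}
From now on $(Q,W)$ is a selfinjective QP, $\La:=\PP(Q,W)$, and $I\subset Q_0$ has the following properties.
\begin{itemize}
\item[(a1)] No $2$-cycle of $Q$ passes through $I$.
\item[(a2)] No arrow of $Q$ has both ends in $I$.
\end{itemize}
By (a2), the arrows of $Q$ fall into three classes, and we reserve a letter for each: $a$ ends in $I$, $b$ starts in $I$, and $c$ has both ends outside $I$. By (a1), every $\partial_{(a,b)}W$ lies in $\mm$.

Pre-mutation at one vertex of $I$ does not alter the arrows at the other vertices of $I$. We may therefore pre-mutate at all of them in turn. The result is the quiver $Q'$ with arrows $c$, $a^*$, $b^*$ and $[ab]$ for $e(a)=s(b)$, and with potential
\[W'=[W]+\sum_{e(a)=s(b)}[ab]b^*a^*.\]
Let $\mu_I(Q,W)$ be the result of mutating at the vertices of $I$ in turn, in any order. A trivial summand split off along the way has no arrows at the remaining vertices of $I$, as these lie on no $2$-cycle, so later pre-mutations leave it unchanged. By the facts recalled in Section 2.1, $(Q',W')$ is thus right-equivalent to the sum of $\mu_I(Q,W)$ and a trivial QP, and
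\[\La':=\PP(Q',W')\cong\PP(\mu_I(Q,W)).\]

\begin{theorem}\label{main}
The $K$-algebras $\La'$ and $\End_\TT(\mu_I(\La))$ are isomorphic.
\end{theorem}

The proof occupies Section 4. We first deduce the rest of Theorem \ref{intro}.

\begin{cor}\label{derived}
If $\sigma I=I$, then $\La'$ is derived equivalent to $\La$.
\end{cor}

\begin{proof}
By Proposition \ref{tilting} and Theorem \ref{main}, $\La'$ is the endomorphism algebra of a tilting complex over $\La$, so \cite{R} applies.
\end{proof}

\begin{cor}\label{right}
We also have $\La'\cong\End_\TT(\mu'_I(\La))$, and $\mu'_I(\La)$ is tilting if $\sigma I=I$.
\end{cor}

\begin{proof}
We argue as in \cite[Lemma 3.4]{M}. The duality $\Hom_\La(-,\La)$ takes $\mu'_I(\La)$ to $\mu_I(\La^{\op})$. The opposite of $(Q,W)$ has Jacobian algebra $\La^{\op}$ and Nakayama permutation $\sigma^{-1}$, and its pre-mutation at $I$ is the opposite of $(Q',W')$. Now apply Theorem \ref{main} and Proposition \ref{tilting} to it.
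\end{proof}

\begin{exam}
Let $Q$ be the cycle $3\xrightarrow{a}1\xrightarrow{b}2\xrightarrow{c}3$, with $W=abc$ and $I=\{1\}$. Then $W'=[ab]c+[ab]b^*a^*$, whose relations amount to $[ab]=0$ and $c=-b^*a^*$. So the endomorphism algebra of $(P_1\xrightarrow{b}P_2)\oplus P_2\oplus P_3$ is the path algebra of $2\to1\to3$. Here $\sigma I\ne I$, and $\La'$ is not selfinjective.
\end{exam}

\section{Proof of main result}

\subsection{Presentations of simple modules}
For $l\in I$, consider the sequence
\begin{equation}\label{local}
P_l\xrightarrow{\ \beta_l\ }U_l:=\bigoplus_{s(b)=l}P_{e(b)}\xrightarrow{\ \gamma_l\ }V_l:=\bigoplus_{e(a)=l}P_{s(a)}\xrightarrow{\ \alpha_l\ }P_l,
\end{equation}
where $\beta_l$ is the row $(b)$, $\alpha_l$ is the column $(a)$, and the $(b,a)$-entry of $\gamma_l$ is $\partial_{(a,b)}W$. It is a complex by \eqref{second}. For $j\notin I$ we take instead the complex $0\to P_j\xrightarrow{1}P_j\to0$. Let
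\begin{equation}\label{global}
P\xrightarrow{\ \beta\ }U\xrightarrow{\ \gamma\ }V\xrightarrow{\ \alpha\ }P
\end{equation}
be the direct sum of these complexes over all vertices, and put $\delta:=\alpha\beta\colon V\to U$. We have $P=\La e_I$, and $U,V\in\add\La\ep$ by (a2). In particular, all morphisms $P\to U$ and $V\to P$ are radical. We use the same letters $\alpha,\beta,\gamma,\delta$ for the corresponding matrices over $\widehat{KQ}$.

\begin{lemm}[{cf.\ \cite[Theorem 3.7]{HI}}]\label{exact}
Let $X$ be a projective $\La$-module.
\begin{itemize}
\item[(E1)] Every radical morphism $P\to X$ factors through $\beta$, and every radical morphism $X\to P$ factors through $\alpha$.
\item[(E2)] Every $u\colon U\to X$ with $\beta u=0$ factors through $\gamma$.
\item[(E3)] Every $v\colon V\to X$ with $\gamma v=0$ factors through $\alpha$.
\end{itemize}
The same holds for each summand \eqref{local}.
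\end{lemm}

\begin{proof}
The assertions are clear for the summands at $j\notin I$, so we consider \eqref{local}, with $X=P_i$. Property (E1) holds because a nontrivial path has a first and a last arrow.

Put $\JJ:=\JJ(W)$. As $\La$ is finite dimensional, $\mm^N\subset\JJ$ for some $N$. Each element of $\JJ$ is congruent modulo $\mm^{N+1}\subset\mm\JJ$ to an element of the ideal generated by the derivatives of $W$. Hence
\[\JJ=\sum_{d\in Q_1}(\partial_dW)\widehat{KQ}+\mm\JJ.\]
Suppose that $\beta_lu=0$, and lift $u$ to a column over $\widehat{KQ}$. By the last formula and \eqref{second}, we have $\beta_lu=\beta_l\gamma_lx+\beta_lw$ in $\widehat{KQ}$, for columns $x$ and $w$ such that $w$ has entries in $\JJ$. Sorting paths by their first arrow gives $u=\gamma_lx+w$, which proves (E2).

The same argument with last arrows shows that \eqref{local} is exact at $V_l$. So a morphism $v$ with $\gamma_lv=0$ factors through the image of $\alpha_l$. The induced map extends to $P_l$ because $X$ is injective. This proves (E3).
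\end{proof}

\subsection{The setting}
The map $f=\bigoplus_{l\in I}\beta_l$ is a left $(\add\La\ep)$-approximation by (E1). It is minimal: if $fq=f$, then by (E2) $1-q$ factors through the radical morphism $\bigoplus_{l\in I}\gamma_l$, so $q$ is invertible. Therefore
\[T:=\mu_I(\La)=(P\xrightarrow{\ \beta\ }U).\]
Let $\pi_i\in\End_\TT(T)$ be the projection onto the summand $T_i$, where $T_l=(P_l\to U_l)$ for $l\in I$ and $T_j=P_j$ for $j\notin I$. As $\La\ep$ is a summand of $T$, we regard $\ep\La\ep$ as a subspace of $\End_\TT(T)$. Let $g\colon T\to V$ and $h\colon U\to T$ be the chain maps given in degree $0$ by $\gamma$ and $1_U$, respectively. Since $\beta h$ is null-homotopic and $\gamma\alpha=0$, we have in $\TT$
\begin{equation}\label{relT}
hg=\gamma,\qquad \delta h=0,\qquad g\delta=0.
\end{equation}

We now put the relations of $\La'$ in the same shape. Substituting $[ab]$ for each $ab$ defines a continuous algebra homomorphism
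\[[-]\colon\ep\widehat{KQ}\ep\to\ep\widehat{KQ'}\ep,\]
which we apply to matrices entry by entry. The derivatives of $W'$ are
\begin{align*}
\partial_{[ab]}W'&=[\partial_{(a,b)}W]+b^*a^*,&
\partial_{a^*}W'&=\textstyle\sum_b[ab]b^*,\\
\partial_{b^*}W'&=\textstyle\sum_aa^*[ab],&
\partial_cW'&=[\partial_cW].
\end{align*}
Define block diagonal matrices $\alpha^*$ and $\beta^*$ with one block for each vertex. At $l\in I$, the block of $\alpha^*$ is the row $(a^*)_{e(a)=l}$ and the block of $\beta^*$ is the column $(-b^*)_{s(b)=l}$. At $j\notin I$, both blocks are $e_j$. The defining relations of $\La'$ then become
\begin{equation}\label{relW}
\beta^*\alpha^*=[\gamma],\qquad[\delta]\beta^*=0,\qquad\alpha^*[\delta]=0,\qquad[\partial_cW]=0.
\end{equation}
We identify $w\in\La'$ with the $Q_0\times Q_0$ matrix $(e_iwe_j)$.

Call a path of $Q'$ \emph{outer} if both its ends lie outside $I$. The following is clear from the list of arrows of $Q'$.
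\begin{itemize}
\item[(P)] Every outer path is a product of factors $c$, $[ab]$ and $b^*a^*$. Every path other than the $e_l$ with $l\in I$ has the form $upv$, where $p$ is outer, $u$ is an arrow $a^*$ or a trivial path outside $I$, and $v$ is an arrow $b^*$ or a trivial path outside $I$.
\end{itemize}

The theorem rests on two propositions, one for each algebra. In both, the $\lambda_l$ are scalars and $x\in\Hom_\La(V,U)$; note that $x$ has entries in $\ep\La\ep$.

\begin{prop}\label{endo}
{\rm(a)} Every element of $\End_\TT(T)$ has the form $\sum_{l\in I}\lambda_l\pi_l+gxh$.

{\rm(b)} If this element is zero, then all $\lambda_l$ are zero and $x=\delta y+z\delta$ for some $y\in\End_\La(U)$ and $z\in\End_\La(V)$.
\end{prop}

\begin{prop}\label{jacobian}
{\rm(a)} The map $[-]$ induces a surjective algebra homomorphism $\ep\La\ep\to\ep\La'\ep$.

{\rm(b)} Every element of $\La'$ has the form $\sum_{l\in I}\lambda_le_l+\alpha^*[x]\beta^*$.
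\end{prop}

We show how they give the theorem, and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Define an algebra homomorphism $\phi\colon KQ'\to\End_\TT(T)$ by
\[e_i\mapsto\pi_i,\qquad c\mapsto c,\qquad[ab]\mapsto ab,\qquad\alpha^*\mapsto g,\qquad\beta^*\mapsto h.\]
The last two rules mean that $a^*$ goes to the component $T_{e(a)}\to P_{s(a)}$ of $g$ indexed by $a$, and $-b^*$ to the component $P_{e(b)}\to T_{s(b)}$ of $h$ indexed by $b$. As $hg=\gamma$, the factors $c$, $[ab]$, $b^*a^*$ go to the elements $c$, $ab$, $-\partial_{(a,b)}W$ of $\rad\La$. By (P), all sufficiently long paths go to zero, so $\phi$ extends continuously to $\widehat{KQ'}$. For $w\in\ep\widehat{KQ}\ep$, it sends $[w]$ to the class of $w$ in $\ep\La\ep$. Together with \eqref{relT}, this shows that $\phi$ respects the relations \eqref{relW}. We obtain $\phi\colon\La'\to\End_\TT(T)$ with
\[\phi\Big(\sum_{l\in I}\lambda_le_l+\alpha^*[x]\beta^*\Big)=\sum_{l\in I}\lambda_l\pi_l+gxh.\]

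This map is surjective by Proposition \ref{endo}(a). By Propositions \ref{jacobian}(b) and \ref{endo}(b), any element of its kernel has the form
\[\alpha^*[\delta y+z\delta]\beta^*=(\alpha^*[\delta])[y]\beta^*+\alpha^*[z]([\delta]\beta^*),\]
which is zero by \eqref{relW}.
\end{proof}

\subsection{Proof of Propositions \ref{endo} and \ref{jacobian}}

\begin{proof}[Proof of Proposition \ref{endo}]
A chain map $T\to T$ is a pair $(p,q)\in\End_\La(P)\times\End_\La(U)$ with $p\beta=\beta q$. The null-homotopic ones are the pairs $(\beta t,t\beta)$ with $t\colon U\to P$, and $gxh$ is the pair $(0,\gamma x)$.

(a) After subtracting a linear combination of the $\pi_l$ from $(p,q)$, we may assume that $p$ is radical. Then $p=\beta t$ by (E1). After subtracting $(\beta t,t\beta)$, we may assume that $p=0$. Now $\beta q=0$, so $q=\gamma x$ by (E2).

(b) Suppose that $\sum\lambda_l\pi_l+(0,\gamma x)=(\beta t,t\beta)$. Since $\beta t$ is radical, all $\lambda_l$ vanish. Thus $\beta t=0$ and $\gamma x=t\beta$. By (E2), $t$ is the composite of $\gamma$ with a morphism $V\to P$, so $t=\gamma z\alpha$ by (E1). Then
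\[\gamma(x-z\delta)=t\beta-\gamma z\alpha\beta=0.\]
By (E3), $x-z\delta$ is the composite of $\alpha$ with a morphism $P\to U$, so $x-z\delta=\alpha\beta y=\delta y$ by (E1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{jacobian}]
(a) The ideal $\ep\JJ(W)\ep$ is the closed span of the products $p(\partial_dW)q$, where $d\in Q_1$, the path $p$ starts outside $I$, and the path $q$ ends outside $I$. If $d=a$, then $p$ ends in $I$ and so has a last arrow $a'$. If $d=b$, then $q$ starts in $I$ and so has a first arrow $b'$. Hence $\ep\JJ(W)\ep$ is generated, as a closed ideal of $\ep\widehat{KQ}\ep$, by the elements $\partial_cW$, $a'(\partial_aW)$ and $(\partial_bW)b'$. By \eqref{second}, those of the last two kinds are entries of $\delta\gamma$ and $\gamma\delta$. In $\La'$, the relations \eqref{relW} give
\[[\partial_cW]=0,\qquad[\delta\gamma]=[\delta]\beta^*\alpha^*=0,\qquad[\gamma\delta]=\beta^*\alpha^*[\delta]=0.\]
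As $[-]$ is continuous and $\JJ(W')$ is closed, the induced homomorphism exists.

For an outer path $p$, let $\rho(p)\in\ep\widehat{KQ}\ep$ be obtained by replacing its factors $c$, $[ab]$, $b^*a^*$ by $c$, $ab$, $-\partial_{(a,b)}W$. Then $[\rho(p)]=p$ in $\La'$ by the first relation in \eqref{relW}. The replacements lie in $\mm$, so $\rho(p)\in\mm^n$ if $p$ has length at least $2n$. Thus $\rho$ extends to a continuous linear map on $\ep\widehat{KQ'}\ep$. Since $\JJ(W')$ is closed, $[\rho(w)]=w$ in $\La'$ for all $w\in\ep\widehat{KQ'}\ep$, which proves surjectivity.

(b) Group the paths in a series according to the finitely many pairs $(u,v)$ in (P). By (a), every element of $\La'$ takes the form $\sum\lambda_le_l+\sum_{u,v}u[x_{u,v}]v$ with $x_{u,v}\in e_{e(u)}\La e_{s(v)}$. The $u$ are the nonzero entries of $\alpha^*$, one in each column. Up to sign, the $v$ are the nonzero entries of $\beta^*$, one in each row. So the second sum is $\alpha^*[x]\beta^*$ for the matrix $x=(\pm x_{u,v})\colon V\to U$.
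\end{proof}

\begin{remk}
In this section the injectivity of projective modules was needed only for (E3), and (E3) was used once, with $X=U$. That case says that $\Ext^1_\La(S_l,P_j)=0$ for all $l\in I$ and $j\notin I$, where $S_l$ is the top of $P_l$. So for any finite dimensional Jacobian algebra and any $I$ satisfying (a1) and (a2), the map $\phi\colon\La'\to\End_\TT(\mu_I(\La))$ is surjective, and it is bijective whenever these extension groups vanish.
\end{remk}

\end{document}
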